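\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wi}{\widetilde}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Short proofs for systems of iterations of a normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical sampling, normal operators, complete systems, Bessel systems, frames}
\subjclass[2020]{42C15, 47B15, 94A20}

\begin{document}

\begin{abstract}
Let $A$ be a bounded normal operator and $\G$ a countable set of vectors. Aldroubi, Cabrelli, \c{C}akmak, Molter and Petrosyan proved that if $\{A^ng\}_{g\in\G,\,n\ge0}$ is complete, then $\G$ is complete in almost every fiber of the spectral representation of $A$, and that the converse holds for reductive $A$. We prove this theorem in two short paragraphs, without the two auxiliary results on which the original proof rests. We also give direct proofs of their theorems on minimality, Bessel systems, frames and normalized iterations. None of these proofs needs the completeness theorem.
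\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded normal operator on a separable complex Hilbert space $\HH$ of infinite dimension, and let $\G\subset\HH$ be at most countable. Aldroubi, Cabrelli, \c{C}akmak, Molter and Petrosyan \cite{ACCMP} studied the system of iterations
\begin{equation}\label{sys}
\{A^ng\}_{g\in\G,\;n\ge0}
\end{equation}
from two points of view.
\begin{enumerate}
\item[(I)] Given $A$, which sets $\G$ make \eqref{sys} complete?
\item[(II)] For which $A$ does some $\G$ make \eqref{sys} a basis, a complete Bessel system, or a frame?
\end{enumerate}

Their main theorem, \cite[Theorem 3.1]{ACCMP}, concerns (I). Represent $A$ as multiplication by $z$ on a space of vector-valued functions. If \eqref{sys} is complete, then at almost every $z$ the values of the functions in $\G$ are complete in the fiber. For reductive $A$ this condition is also sufficient. With this theorem as a tool they answer (II). The system is never a basis. It can be complete and Bessel exactly when $A$ is a contraction whose unitary part is absolutely continuous, and it can be a frame exactly when $A$ is a contraction without unitary part. Our purpose is to prove these results, at full strength, by simpler means.

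The proof of the main theorem in \cite{ACCMP} is a reduction to two statements that are not proved there. One is a lemma on complete subsets of vector-valued $L^2$ spaces, adapted from work of Kriete \cite[Lemma 3.5]{ACCMP}. The other is Wermer's criterion for reductivity \cite{Wer}, \cite[Proposition 2.5]{ACCMP}. The theorem can also be deduced from the description of multiplication invariant subspaces by measurable range functions \cite{Hel,CP,BR}, which requires a measurable field of projections onto the fibers. Parts of the answer to (II) were later reproved or extended in \cite{AP,Phi,CMPP}.

These questions come from dynamical sampling \cite{ACMT,ACKM}. There an unknown vector $f$ is observed through the numbers $\la (A^*)^nf,g\ra=\la f,A^ng\ra$. The observations determine $f$ when \eqref{sys} is complete, and they determine it stably when \eqref{sys} is a frame.

\subsection{Contribution and organization}
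The main theorem is proved in Section \ref{complete}. For necessity we approximate a constant function and pass to an almost everywhere convergent subsequence. For sufficiency we apply the definition of a reductive operator and the Stone--Weierstrass theorem. Both steps are familiar ingredients of the theory of range functions \cite{Hel,CP,BR}. The simplification is that these two steps already make up a complete proof. No auxiliary lemma or criterion for reductivity is used, and the measurability of a field of subspaces never has to be considered.

The remaining sections are independent of Section \ref{complete}. In Section \ref{minimal}, an identity between kernels replaces the approximation argument that rules out bases. In Section \ref{bessel}, a single formula produces complete Bessel systems. It replaces a construction that splits the space by multiplicity, cuts the circle into two arcs, and invokes a second theorem of Wermer. In the same section, a trace computation shows that a finitely generated frame forces $A$ to be diagonal. In Section \ref{selfadj}, one inner product shows that normalized iterations of a self-adjoint operator are never a frame. The proof of this in \cite{ACCMP} uses the solution of the Kadison--Singer problem and the M\"untz--Sz\'asz theorem. A recent proof by Tian \cite{Tian} uses weak limits of spectral measures and the Fej\'er--Riesz theorem.

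Three known arguments are included only to keep the paper self-contained. They are the proofs of part (b) of Theorems \ref{nec} and \ref{suff}, which follow \cite{ACCMP,AP}, and the proof of Lemma \ref{SSlemma}, which is essentially that of Shapiro and Shields \cite{SS}.

\section{Notation and preliminaries}\label{prelim}

Systems of vectors are indexed families, and inner products are linear in the first variable. A system $\{f_i\}$ is \emph{complete} if its span is dense, and \emph{minimal} if no member lies in the closed span of the others. It is a \emph{frame} with bounds $\alpha,\beta>0$ if
\begin{equation}\label{frame}
\alpha\|f\|^2\le\sum_i|\la f,f_i\ra|^2\le\beta\|f\|^2\qquad(f\in\HH),
\end{equation}
and a \emph{Parseval frame} if this holds with $\alpha=\beta=1$. It suffices to check \eqref{frame} on a dense subspace. The system is \emph{Bessel} with bound $\beta$ if the right inequality holds. Since an operator and its adjoint have the same norm, this is equivalent to $\|\sum c_if_i\|^2\le\beta\sum|c_i|^2$ for all finite sums.

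We write $\D_r=\{|z|<r\}$ and $S_1=\{|z|=1\}$, and $\sigma$ denotes arc length on $S_1$ normalized to have mass one. Put $\Om_j=\{1,\dots,j\}$ for finite $j$, and $\Om_\infty=\N$. The following form of the spectral theorem \cite[Chapter IX, Theorem 10.16]{Con} is needed to state the main theorem.

\begin{theorem}\label{spectral}
There are finite Borel measures $\mu_j$, $1\le j\le\infty$, concentrated on pairwise disjoint Borel subsets $\mathcal E_j$ of the spectrum of $A$, and a unitary map $f\mapsto\wi f$ of $\HH$ onto
\[
\mathcal W=\bigoplus_{1\le j\le\infty}L^2\big(\mu_j;\ell^2(\Om_j)\big)
\]
that carries $A$ to multiplication by $z$.
\end{theorem}

The measure $\mu=\sum_j\mu_j$ is the \emph{scalar spectral measure} of $A$. We regard $\wi f$ as one Borel function, with $\wi f(z)\in\ell^2(\Om_j)$ for $z\in\mathcal E_j$. Then
\[
\la f,h\ra=\int\la\wi f(z),\wi h(z)\ra\,d\mu(z),
\]
and $A^*$ acts as multiplication by $\bar z$.

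For a Borel function $\varphi$ bounded on the spectrum, $\varphi(A)$ acts as multiplication by $\varphi$. The spectral projection $E(\Delta)=\mathbf 1_\Delta(A)$ vanishes if and only if $\mu(\Delta)=0$. The measure $\nu_f(\Delta)=\|E(\Delta)f\|^2$ satisfies
\begin{equation}\label{calc}
\|\varphi(A)f\|^2=\int|\varphi|^2\,d\nu_f .
\end{equation}

Finally, $A$ is \emph{reductive} if every closed subspace invariant under $A$ is also invariant under $A^*$. Self-adjoint operators are the obvious examples.

\section{Complete systems of iterations}\label{complete}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 3.1]{ACCMP}}]\label{main}
Let $A$ be normal and $\G$ countable, and consider the condition
\begin{equation}\label{fiber}
\text{for each $1\le j\le\infty$, the system $\{\wi g(z)\}_{g\in\G}$ is complete in $\ell^2(\Om_j)$ for $\mu_j$-a.e.\ $z$.}
\end{equation}
If \eqref{sys} is complete in $\HH$, then \eqref{fiber} holds. Conversely, if $A$ is reductive and \eqref{fiber} holds, then \eqref{sys} is complete in $\HH$.
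\end{theorem}

Only the closed span of \eqref{sys} matters here. The theorem therefore applies equally to the truncated systems $\{A^ng\}_{g\in\G,\,0\le n<L(g)}$ of \cite[Definition 3.2]{ACCMP}, which by definition have the same closed span. The proof will also show that reductivity is exactly the right hypothesis for the converse.

\begin{proposition}\label{sharp}
If $A$ is normal and not reductive, then there is a countable $\G$ for which \eqref{fiber} holds and \eqref{sys} is not complete.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the closed span of \eqref{sys}, and $V(z)$ the closed span of $\{\wi g(z)\}_{g\in\G}$.

Suppose that $M=\HH$. Fix $j$ and a standard basis vector $e$ of $\ell^2(\Om_j)$. The function equal to $e$ on $\mathcal E_j$ and to $0$ elsewhere belongs to $\mathcal W$, because $\mu_j$ is finite. It is therefore a limit of finite linear combinations of the functions $z^n\wi g(z)$, in norm and hence, along a subsequence, almost everywhere. The value at $z$ of each combination lies in the closed subspace $V(z)$. Thus $e\in V(z)$ for $\mu_j$-a.e.\ $z$. There are only countably many $e$, so \eqref{fiber} holds.

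Now suppose that $A$ is reductive and \eqref{fiber} holds, and let $f\perp M$. Since $M$ is invariant under $A$, it is invariant under $A^*$. So for $g\in\G$ and $k,n\ge0$,
\[
0=\la (A^*)^kA^ng,f\ra=\int\bar z^kz^n\,\la\wi g(z),\wi f(z)\ra\,d\mu(z).
\]
By the Stone--Weierstrass theorem, the finite, compactly supported complex measure $\la\wi g,\wi f\,\ra\,d\mu$ annihilates all continuous functions, and so it is zero. As $\G$ is countable, $\wi f(z)\perp V(z)$ for $\mu$-a.e.\ $z$. Then \eqref{fiber} gives $f=0$, and $M=\HH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take a closed subspace $N$ invariant under $A$ but not under $A^*$. Let $R$ be the closed span of the spaces $(A^*)^kN$, $k\ge0$. By normality $R$ is invariant under both $A$ and $A^*$, so $N\subsetneq R$ and $N\oplus R^\perp$ is a proper closed $A$-invariant subspace. Let $\G$ be a countable dense subset of it. Then \eqref{sys} is not complete, but $\{(A^*)^kg\}_{g\in\G,\,k\ge0}$ is. The necessity argument above, with $\bar z^k$ in place of $z^n$, gives \eqref{fiber}.
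\end{proof}

\section{Minimality and bases}\label{minimal}

\begin{proposition}[{\cite[Proposition 4.1]{ACCMP}}]\label{nonmin}
Let $A$ be normal and $m\ge2$. If \eqref{sys} is complete, then it remains complete after all terms with $0<n<m$ are removed. Hence \eqref{sys} is never both complete and minimal, and in particular it is never a basis.
\end{proposition}

A related use of kernels, for Riesz bases of normalized monomials, appears in the proof of \cite[Theorem 2.3]{Tian}.

\begin{proof}
Let $f$ be orthogonal to the remaining terms. Then $(A^*)^mf$ is orthogonal to all of \eqref{sys}, so $(A^*)^mf=0$. The functions $\bar z^m$ and $\bar z$ have the same zeros, so $\ker(A^*)^m=\ker A^*$ and $A^*f=0$. Thus $f$ is orthogonal to the removed terms too, and $f=0$.
\end{proof}

\section{Bessel systems and frames of iterations}\label{bessel}

The first two theorems of this section answer the rest of question (II).

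\begin{theorem}[{\cite[Theorem 5.1]{ACCMP}}]\label{nec}
Let $A$ be normal and $\G$ countable.
\begin{enumerate}[(a)]
\item If \eqref{sys} is complete and each single orbit $\{A^ng\}_{n\ge0}$, $g\in\G$, is Bessel, then $\mu(\CC\setminus\overline{\D}_1)=0$ and $\mu|_{S_1}\ll\sigma$.
\item If \eqref{sys} is a frame, then $\mu(\CC\setminus\D_1)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{ACCMP}}]\label{suff}
Let $A$ be normal.
\begin{enumerate}[(a)]
\item If $\mu(\CC\setminus\overline{\D}_1)=0$ and $\mu|_{S_1}\ll\sigma$, then \eqref{sys} is a complete Bessel system for some countable $\G$.
\item If $\mu(\CC\setminus\D_1)=0$, then \eqref{sys} is a Parseval frame for some countable $\G$.
\end{enumerate}
\end{theorem}

A frame with few generators restricts $A$ much further. For finite $\G$, the last assertion of the next theorem gives \cite[Theorem 5.6]{ACCMP}.

\begin{theorem}\label{diag}
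Let $A$ be normal and let \eqref{sys} be a frame with bounds $\alpha,\beta$. Then, for every Borel set $\Delta\subset\D_1$,
\begin{equation}\label{trace}
\alpha\rank E(\Delta)\le\sum_{g\in\G}\int_\Delta\frac{d\nu_g(z)}{1-|z|^2}\le\beta\rank E(\Delta).
\end{equation}
If moreover $\sum_{g\in\G}\|g\|^2<\infty$, then $A=\sum_j\lambda_jP_j$, where the $\lambda_j\in\D_1$ are distinct, $|\lambda_j|\to1$, and the projections $P_j=E(\{\lambda_j\})$ satisfy $\sum_jP_j=I$ and $1\le\rank P_j\le|\G|$.
\end{theorem}

For one generator there is a full description. The case of a diagonal operator is due to \cite{ACMT}.

\begin{theorem}[{\cite[Theorem 5.7]{ACCMP}}]\label{one}
Let $A$ be normal and $g\in\HH$. The orbit $\{A^ng\}_{n\ge0}$ is a frame if and only if $\HH$ has an orthonormal basis $\{e_j\}$, with $Ae_j=\lambda_je_j$, such that
\begin{enumerate}[(i)]
\item $|\lambda_j|<1$ for all $j$, and $|\lambda_j|\to1$;
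\item the numbers $|\la g,e_j\ra|/\sqrt{1-|\lambda_j|^2}$ lie between two positive constants;
\item $\displaystyle\inf_j\prod_{i\ne j}\left|\frac{\lambda_j-\lambda_i}{1-\bar\lambda_i\lambda_j}\right|>0$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the theorems in Section \ref{bessel}}

For a polynomial $p=\sum c_nz^n$, write $\|p\|_2^2=\sum|c_n|^2=\int|p|^2d\sigma$. By \eqref{calc}, the orbit $\{A^ng\}_{n\ge0}$ is Bessel with bound $\beta$ if and only if
\begin{equation}\label{poly}
\int|p|^2\,d\nu_g\le\beta\|p\|_2^2\qquad\text{for every polynomial }p.
\end{equation}
This reformulation underlies Philipp's work \cite{Phi}, and Tian uses its analogue for normalized orbits in the same way as we do next \cite[Theorem 3.3]{Tian}. It makes the uniform boundedness principle, the Lebesgue decomposition and the Fourier--Stieltjes coefficients of \cite{ACCMP} unnecessary.

\begin{proof}[Proof of Theorem \ref{nec}]
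(a) Fix $g\in\G$, and let $\beta$ be a Bessel bound for its orbit. Taking $p=z^n$ in \eqref{poly} and letting $n\to\infty$ gives $\nu_g(\CC\setminus\overline{\D}_1)=0$. On $S_1$, every trigonometric polynomial has the same modulus as some polynomial. So \eqref{poly} and uniform approximation give $\int_{S_1}|\varphi|^2d\nu_g\le\beta\int|\varphi|^2d\sigma$ for all $\varphi\in C(S_1)$, that is, $\nu_g|_{S_1}\le\beta\sigma$.

Let $\Delta$ be either $\CC\setminus\overline{\D}_1$ or a $\sigma$-null Borel subset of $S_1$. We have shown that $E(\Delta)g=0$ for all $g\in\G$. Since $E(\Delta)$ commutes with $A$, it annihilates the complete system \eqref{sys}. Hence $E(\Delta)=0$.

(b) Apply the lower frame inequality to $(A^*)^mf$. For every $f\in\HH$,
\[
\alpha\,\nu_f(\CC\setminus\D_1)\le\alpha\|(A^*)^mf\|^2\le\sum_{n\ge m}\sum_{g\in\G}|\la f,A^ng\ra|^2 .
\]
The right side is the tail of a convergent series, so $E(\CC\setminus\D_1)=0$.
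\end{proof}

For the converse we damp an orthonormal basis by a positive function of $A$ until \eqref{poly} holds. On the circle, this is the passage to vectors of bounded spectral density that is familiar from scattering theory \cite[Section XI.3]{RS}.

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\{e_k\}_{k\ge1}$ be an orthonormal basis of $\HH$. The probability measure $\rho=\sum_k2^{-k}\nu_{e_k}$ is absolutely continuous with respect to $\mu$. Under either hypothesis, then, $\rho$ is concentrated on $\overline{\D}_1$, and $d\rho=w\,d\sigma$ on $S_1$ for a Borel function $0\le w<\infty$. Define
\[
\varphi(z)=\begin{cases}(1-|z|^2)^{1/2},&z\in\D_1,\\ (1+w(z))^{-1/2},&z\in S_1.\end{cases}
\]

(a) Let $\G$ consist of the vectors $g_k=2^{-k}\varphi(A)e_k$. Since $0<\varphi\le1$, the self-adjoint operator $\varphi(A)$ is injective and so has dense range. Thus $\G$ itself is complete. The Cauchy--Schwarz inequality gives $(1-|z|^2)|p(z)|^2\le\|p\|_2^2$ on $\D_1$. Together with $\nu_{e_k}\le2^k\rho$, this yields
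\[
\int|p|^2d\nu_{g_k}\le2^{-k}\int|p|^2\varphi^2\,d\rho
\le2^{-k}\Big(\|p\|_2^2+\int_{S_1}|p|^2\frac{w}{1+w}\,d\sigma\Big)\le2^{1-k}\|p\|_2^2 .
\]
By \eqref{poly} the orbit of $g_k$ is Bessel with bound $2^{1-k}$. Summing over $k$, the system \eqref{sys} is Bessel with bound $2$.

(b) Let $\G$ consist of the distinct vectors $\varphi(A)e_k$. For $f\in\HH$,
\[
\sum_{n,k}|\la f,A^n\varphi(A)e_k\ra|^2=\sum_n\|\varphi(A)(A^*)^nf\|^2
=\int_{\D_1}(1-|z|^2)\sum_n|z|^{2n}\,d\nu_f=\|f\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
We use the standard device of summing \eqref{frame} over an orthonormal basis, here a basis of $E(\Delta)\HH$. The middle term becomes
\[
\sum_{g,n}\|E(\Delta)A^ng\|^2=\sum_g\int_\Delta\sum_n|z|^{2n}\,d\nu_g,
\]
which proves \eqref{trace}, with the value $\infty$ allowed.

If $\sum\|g\|^2<\infty$, then \eqref{trace} shows that $E(\D_r)\HH$ is finite dimensional for every $r<1$. On this space $A$ is a normal matrix, and by Theorem \ref{nec}(b) the union of these spaces is dense. So $\HH$ is the orthogonal sum of finite dimensional eigenspaces $P_j\HH$, whose eigenvalues $\lambda_j$ lie in $\D_1$, with finitely many in each $\D_r$. Finally $P_jA^ng=\lambda_j^nP_jg$, so the vectors $P_jg$, $g\in\G$, span $P_j\HH$.
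\end{proof}

For Theorem \ref{one} we work in the Hardy space $H^2$ of power series with square summable coefficients, whose norm is that of $L^2(\sigma)$. Given points $\lambda_j\in\D_1$, put
\[
t_j=\sqrt{1-|\lambda_j|^2},\qquad k_j(z)=\frac{t_j}{1-\bar\lambda_jz},\qquad b_j(z)=\frac{z-\lambda_j}{1-\bar\lambda_jz}.
\]
Then $\|k_j\|=1$, $\la F,k_j\ra=t_jF(\lambda_j)$ for $F\in H^2$, and $|b_j|=1$ on $S_1$. The next lemma is the interpolation theorem of Shapiro and Shields \cite{SS} in finite form; see also \cite[Chapter 9]{Dur} and \cite{Nev}.

\begin{lemma}\label{SSlemma}
Let $\lambda_1,\dots,\lambda_N\in\D_1$ be distinct, and put $\delta=\min_j\prod_{i\ne j}|b_i(\lambda_j)|$ and $K=2+4\log(1/\delta)$. The best constants in
\begin{equation}\label{riesz}
a\|c\|^2\le\Big\|\sum_jc_jk_j\Big\|^2\le C\|c\|^2\qquad(c\in\CC^N)
\end{equation}
satisfy $C\le K/\delta^2$ and $\delta^2/C\le a\le\delta^2$.
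\end{lemma}

\begin{proof}
Let $B=\prod_ib_i$, $B_j=B/b_j$ and $d_j=B_j(\lambda_j)$, so that $\delta=\min_j|d_j|$. From $|\la k_i,k_j\ra|^2=1-|b_i(\lambda_j)|^2$ and $1-x\le\log(1/x)$ for the terms with $i\ne j$, we get $\sum_i|\la k_i,k_j\ra|^2\le K/2$. The functions $v_j=t_j^3z/(1-\bar\lambda_jz)^2$ satisfy
\[
\la F,v_j\ra=t_j^3F'(\lambda_j),\qquad \la v_i,v_j\ra=(1+\bar\lambda_i\lambda_j)\la k_i,k_j\ra^3 .
\]
Their Gram matrix is Hermitian with absolute row sums at most $K$, so $\{v_j\}$ is Bessel with bound $K$. Since $b_j'(\lambda_j)=t_j^{-2}$, we have $\la BF,v_j\ra=d_j\la F,k_j\ra$. Hence $\delta^2\sum_j|\la F,k_j\ra|^2\le K\|BF\|^2=K\|F\|^2$, which gives $C\le K/\delta^2$.

Next let $h_j=B_jk_j$. Then $\la h_j,k_i\ra$ equals $d_j$ if $i=j$, and $0$ otherwise. On $S_1$ we have $h_j=B\,\overline{zk_j}$, so the $h_j$ also satisfy \eqref{riesz}. Therefore
\[
\|c\|^2=\Big\la\sum_j\frac{c_j}{d_j}h_j,\sum_ic_ik_i\Big\ra\le\frac{\sqrt C}{\delta}\,\|c\|\,\Big\|\sum_ic_ik_i\Big\|,
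\]
and $a\ge\delta^2/C$.

In particular the $k_i$ are linearly independent. They thus form a basis of the $N$-dimensional space of functions $q(z)/\prod_i(1-\bar\lambda_iz)$, with $q$ a polynomial of degree less than $N$. This space contains $h_j$, say $h_j=\sum_ic_ik_i$. Then $1=\|h_j\|^2=\bar c_jd_j$, while \eqref{riesz} gives $a|c_j|^2\le1$. So $a\le|d_j|^2$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
If the orbit is a frame, Theorem \ref{diag} provides an orthonormal eigenbasis with distinct eigenvalues satisfying (i), and \eqref{trace} with $\Delta=\{\lambda_j\}$ gives (ii). Condition (iii) also forces the eigenvalues to be distinct. We may therefore assume (i), (ii) and distinctness, and must show that the orbit is a frame exactly when (iii) holds.

For a finite sum $f=\sum x_je_j$, put $c_j=x_j\la e_j,g\ra/t_j$. Then $\la f,A^ng\ra=\sum_jc_jt_j\bar\lambda_j^n$ is the $n$-th Taylor coefficient of $\sum c_jk_j$, so
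\[
\sum_{n\ge0}|\la f,A^ng\ra|^2=\Big\|\sum_jc_jk_j\Big\|^2 .
\]
By (ii), $\|c\|$ is comparable to $\|f\|$, and every finite sequence $c$ occurs. So the orbit is a frame if and only if \eqref{riesz} holds with positive constants independent of $N$. By Lemma \ref{SSlemma}, this happens if and only if the numbers $\delta$ for $\lambda_1,\dots,\lambda_N$ stay bounded away from zero as $N\to\infty$. That is condition (iii).
\end{proof}

\section{Normalized iterations of self-adjoint operators}\label{selfadj}

If $A$ is self-adjoint and $Ag\ne0$, then $A^ng\ne0$ for all $n$, and the orbit of $g$ can be normalized. Every subsystem of a frame is Bessel. The following statement therefore contains \cite[Theorem 6.2]{ACCMP}, which says that $\{A^ng/\|A^ng\|\}_{g\in\G,\,n\ge0}$ is never a frame.

\begin{theorem}\label{normalized}
If $A$ is self-adjoint and $Ag\ne0$, then the vectors $u_n=A^ng/\|A^ng\|$, $n\ge0$, do not form a Bessel system.
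\end{theorem}

In this form the result is \cite[Corollary 3.7]{Tian}. The monotonicity of the ratios $r_n$ below is classical, and it is also the first step there \cite[Lemma 3.1]{Tian}. For self-adjoint operators nothing more is needed.

\begin{proof}
Put $r_n=\|A^{n+1}g\|/\|A^ng\|$, so that $0<r_n\le\|A\|$. Since $A=A^*$,
\[
\la u_n,u_{n+2}\ra=\frac{\|A^{n+1}g\|^2}{\|A^ng\|\,\|A^{n+2}g\|}=\frac{r_n}{r_{n+1}} .
\]
The left side is at most $1$. So $r_n$ is nondecreasing and has a finite positive limit, whence $\la u_n,u_{n+2}\ra\to1$ and $\|u_{n+2}-u_n\|\to0$. For each fixed $N$ it follows that $\sum_{i=1}^N|\la u_n,u_{n+2i}\ra|^2\to N$ as $n\to\infty$. A Bessel bound would have to be at least $N$ for every $N$.
\end{proof}

\section{Concluding remarks}

In \cite{ACCMP}, the completeness theorem enters the proofs of the results on minimality, Bessel systems and normalized iterations. The arguments above show that multiplicity theory is needed only for question (I), where it is part of the statement. Sections \ref{minimal} and \ref{bessel} take from the spectral theorem only the Borel functional calculus, and Section \ref{selfadj} does not use it at all. Self-adjointness cannot be weakened to normality in Theorem \ref{normalized}: Krishtal and Pfander \cite{KP} have constructed a normal operator with a normalized orbit that is a frame.

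\begin{thebibliography}{99}

\bibitem{ACCMP} A. Aldroubi, C. Cabrelli, A. F. \c{C}akmak, U. Molter and A. Petrosyan, \emph{Iterative actions of normal operators}, J. Funct. Anal. 272 (2017), 1121--1146. arXiv:1602.04527.

\bibitem{ACKM} A. Aldroubi, C. Cabrelli, I. Krishtal and U. Molter, \emph{Dynamical sampling: a survey}, La Matematica 5 (2026), Article 37. arXiv:2511.10769.

\bibitem{ACMT} A. Aldroubi, C. Cabrelli, U. Molter and S. Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{AP} A. Aldroubi and A. Petrosyan, \emph{Dynamical sampling and systems from iterative actions of operators}, in Frames and Other Bases in Abstract and Function Spaces, Birkh\"auser, 2017. arXiv:1606.03136.

\bibitem{BR} M. Bownik and K. A. Ross, \emph{The structure of translation-invariant spaces on locally compact abelian groups}, J. Fourier Anal. Appl. 21 (2015), 849--884.

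\bibitem{CMPP} C. Cabrelli, U. Molter, V. Paternostro and F. Philipp, \emph{Dynamical sampling on finite index sets}, J. Anal. Math. 140 (2020), 637--667.

\bibitem{CP} C. Cabrelli and V. Paternostro, \emph{Shift-invariant spaces on LCA groups}, J. Funct. Anal. 258 (2010), 2034--2059. arXiv:0905.2373.

\bibitem{Con} J. B. Conway, \emph{A Course in Functional Analysis}, second edition, Springer, 1990.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{Hel} H. Helson, \emph{Lectures on Invariant Subspaces}, Academic Press, 1964.

\bibitem{KP} I. A. Krishtal and G. E. Pfander, \emph{The normalized orbit of a bounded normal operator can be a frame}, arXiv:2606.20848 (2026).

\bibitem{Nev} C. W. Neville, \emph{A short proof of an inequality of Carleson's}, Proc. Amer. Math. Soc. 65 (1977), 131--132.

\bibitem{Phi} F. Philipp, \emph{Bessel orbits of normal operators}, J. Math. Anal. Appl. 448 (2017), 767--785. arXiv:1605.07299.

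\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. 83 (1961), 513--532.

\bibitem{Tian} J. Tian, \emph{Normalized orbit frames and essential spectrum}, arXiv:2609.23804 (2026).

\bibitem{Wer} J. Wermer, \emph{On invariant subspaces of normal operators}, Proc. Amer. Math. Soc. 3 (1952), 270--277.

\end{thebibliography}

\end{document}
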